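\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Well-posedness and non-uniqueness for the Dirichlet problem of scalar conservation laws with rough fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

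\begin{abstract}
We study scalar conservation laws driven by a continuous path, in the sense of Lions, Perthame and Souganidis, on a bounded domain with Dirichlet data. We regard the boundary condition as a two-sided obstacle and use the barrier substitution of Liu and Zhang to move the boundary flux onto the graph of the datum. This gives a kinetic formulation with no traces and no boundary terms. The homogeneous problem is well posed for every continuous path, in every dimension and on every domain with continuous boundary. On $C^2$ domains, the problem driven by Brownian motion is almost surely well posed for every continuous boundary datum. For an arbitrary path and an arbitrary continuous datum $g$, the problem with datum $g+c$ is well posed for all but countably many constants $c$. Exceptions do occur: we construct a continuous path and a continuous datum for which uniqueness and the convergence of classical approximations both fail. This cannot happen for the Cauchy problem.
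\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns boundary conditions for scalar conservation laws whose flux is driven by a rough signal. Let $D\subset\R^N$ be a bounded open set, let $T>0$ and put $Q_T=(0,T)\times D$. The problem is
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\mathrm du+\sum_{k=1}^M\Div A^k(u)\circ\mathrm dz^k&=0&&\text{in }Q_T,\\
u&=g&&\text{on }(0,T)\times\partial D,\\
u(0)&=u^0.
\end{aligned}\right.
\end{equation}
The fluxes $A^k:\R\to\R^N$ are of class $C^2$, the initial datum is bounded, and $g$ is continuous. The path $z$ is only assumed to be continuous. When it is Brownian, $\circ$ denotes the Stratonovich differential. We ask whether \eqref{eq:main} has a unique solution, and whether this solution is the limit of the classical ones when $z$ is approximated uniformly by regular paths.

On the whole space the answer is always positive. Lions, Perthame and Souganidis \cite{LPS13} proved this by combining the kinetic formulation \cite{LPT,Pe} with test functions transported along characteristics. Their theory has been extended to space-dependent fluxes and to forcing terms \cite{LPS14,GS,Ho,DGHT}. These works deal with equations without a boundary.

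On bounded domains, the case of a regular path goes back to Bardos, le Roux and N\'ed\'elec \cite{BLN} and to Otto \cite{Ot}; see also \cite{Ca,Vo,IV}. The Dirichlet problem with a deterministic flux and a stochastic source is treated in \cite{BVW,KN}. For noise in the flux, the closest results that we know are the following. Neves and Olivera \cite{NO} study linear transport equations with Brownian noise. Clini \cite{Cl} studies porous media equations with gradient noise, where a diffusion term is present. Gassiat and Seeger \cite{GaS} solve the homogeneous Neumann problem for rough Hamilton--Jacobi equations on convex domains. After differentiation, their result corresponds formally to \eqref{eq:main} with $N=1$ and $g=0$. To our knowledge, the well-posedness of \eqref{eq:main} with a nonlinear flux has remained open for $N\ge2$, even for $g=0$ and Brownian $z$, and for nonconstant $g$ in every dimension.

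The classical boundary condition distinguishes inflow from outflow, and a rough path may exchange the two infinitely often. Accordingly, the boundary term in the $L^\infty$ formulations \cite{Ot,Vo,IV} carries the factor $|\dot z|$ and has no limit. Moreover, the transported test functions of \cite{LPS13} cross the boundary.

Our starting point is the \emph{barrier substitution}. It was introduced for obstacle problems by Du and Liu \cite{DL} at the entropy level, and by Liu and Zhang \cite{LZ1,LZ2} at the kinetic level. For an obstacle $\psi$ with reflection measure $\nu$, it replaces the undefined kinetic source $\delta_{\xi=u}\nu$ by $\delta_{\xi=\psi}\nu+\partial_\xi\lambda$, where $\lambda\ge0$. We view the Dirichlet condition as the two-sided obstacle $u=g$ outside $D$. When a value $u$ is reset to $g$, the kinetic function $f=\one_{\xi<u}$ jumps by
\begin{equation}\label{eq:bs}
\one_{\xi<g}-\one_{\xi<u}=(g-u)\,\delta_{\xi=g}+\partial_\xi\lambda,\qquad
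\lambda=|\xi-u|\,\one_{\{u\wedge g<\xi<u\vee g\}}\ge0 .
\end{equation}
In contrast with \cite{LZ2}, the resulting reflection term is signed and we have no bound on its mass. But it lives on a known set, namely the graph $\Sigma$ of $g$ over the complement of $D$. We therefore discard it and only require that
\begin{equation}\label{eq:formal}
\mathrm df+\sum_k(A^k)'(\xi)\cdot\nabla_xf\circ\mathrm dz^k=\partial_\xi m,\qquad m\ge0,\qquad\text{away from }\Sigma .
\end{equation}
This condition can be tested along characteristics. Our first result holds path by path.

\begin{thm}[Continuous paths]\label{thm:A}
Assume Hypothesis (H1). Then \eqref{eq:main} has a minimal and a maximal kinetic solution $u^-\le u^+$. Each of them depends on $u^0$ in an order-preserving and $L^1$-contractive way. They coincide in each of the following cases.
\begin{enumerate}
\item[(a)] The datum $g$ is independent of $t$ and locally constant on $\partial D$, for instance $g=0$.
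\item[(b)] The datum is $g=g_0+c$, where $g_0$ is any continuous function and $c\in\R$ lies outside a countable set depending on $z$, $u^0$ and $g_0$.
\item[(c)] The domain is Lipschitz, and $z$ either has bounded variation or belongs to a dense $G_\delta$ set of paths depending on $u^0$ and $g$.
\end{enumerate}
Whenever $u^-=u^+=u$, the solution is stable in the following sense. Let $z^n\to z$ and $g^n\to g$ uniformly, and let $u^0_n\to u^0$ in $L^1(D)$ with $\sup_n\|u^0_n\|_\infty<\infty$. Then any kinetic solutions $u_n$ of the corresponding problems converge to $u$ in $L^1(Q_T)$.
\end{thm}

Classical entropy solutions are kinetic solutions (Remark \ref{rem:classical}), so the last assertion is a Wong--Zakai theorem. In the Brownian case no datum is exceptional.

\begin{thm}[Brownian paths]\label{thm:B}
Assume Hypotheses (H1) and (H2). Then, for every $u^0\in L^\infty(D)$ and every continuous $g$, we have $u^-=u^+$ almost surely. In particular, almost surely the solution is unique and stable in the sense of Theorem \ref{thm:A}.
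\end{thm}

Hypothesis (H2) asks for a $C^2$ domain and allows a drift. Without a drift it puts no further condition on the fluxes. Our last result shows that some restriction on the path or on the datum is necessary.

\begin{thm}[Non-uniqueness]\label{thm:C}
Let $D=(0,2)$, $T=2$ and $u^0=0$. There are fluxes $A^1,A^2,A^3\in C^\infty(\R)$, a continuous path $z$ and a continuous datum $g$ for which $u^-\ne u^+$. Moreover, there are two sequences of piecewise linear paths, both converging uniformly to $z$, whose classical entropy solutions with the same data $(u^0,g)$ satisfy respectively
\[
\int_Du(t)\le\tfrac18\qquad\text{and}\qquad\int_Du(t)\ge\tfrac38,\qquad 1\le t\le2 .
\]
\end{thm}

Thus no notion of solution can extend the classical one continuously to all continuous paths and data. We do not know whether such an example exists with a single signal, or with a datum independent of time.

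The main step is a comparison principle. We double the variables with one-sided kernels, as Carrillo \cite{Ca} and Vovelle \cite{Vo} do for deterministic problems. The kernel has to be reversed at a kinetic level between the two boundary data. The resulting error involves only the entropy dissipated inside $D$ near $\partial D$, and so it can be made small. The kinetic measures are not known to be finite near $\Sigma$, and we control them with test functions supported in cones. Existence follows from a splitting scheme based on \eqref{eq:bs}. For Brownian paths, taking expectations produces a parabolic operator, which forces the datum to be attained strongly at noncharacteristic points. The counterexample is a cascade of amplifiers at the boundary.

Section \ref{sec:pre} contains the hypotheses and the definition of solutions. Comparison is proved in Section \ref{sec:comp}. Sections \ref{sec:ex}, \ref{sec:bm} and \ref{sec:cex} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, respectively.

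\medskip\noindent\textbf{Summary of the approximations.}
In Section \ref{sec:comp} the limits are taken in the following order: the mollification $\delta$ in $(t,\xi)$; the width $\beta$ of the reversal zone, when the two data agree; the spatial kernel $\rho$; the regularization $\eta$ of the path; the width $r$ of the boundary layer.

\section{Preliminaries}\label{sec:pre}
Lebesgue measure is omitted from integrals. A \emph{kernel} is a nonnegative $\rho\in C_c^\infty(\R^N)$ of integral one, and $\rho\to\delta_0$ means that the supports shrink to the origin. We fix a smooth nondecreasing function $\Theta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

\subsection{Hypotheses}
\begin{description}
\item[Hypothesis (H1)] The set $D$ is bounded and open. Near each boundary point it is, in suitable coordinates, the region above the graph of a continuous function. Moreover $A^k\in C^2(\R;\R^N)$, $z\in C([0,T];\R^M)$ with $z_0=0$, $u^0\in L^\infty(D)$ and $g\in C([0,T]\times\partial D)$.
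\end{description}
We write $a^k=(A^k)'$. The next hypothesis is used only in Section \ref{sec:bm}.
\begin{description}
\item[Hypothesis (H2)] The boundary is of class $C^2$, with unit normal $n$. The signals are $z^0_t=t$ and $z^k=W^k$, $1\le k\le M$, where $W$ is a standard Brownian motion. The data $u^0,g$ are deterministic. For a.e.\ $(x,\xi)\in\partial D\times\R$ such that $a^k(\xi)\cdot n(x)=0$ for all $k\ge1$, we also have $a^0(\xi)\cdot n(x)=0$.
\end{description}
The last condition is empty if $A^0=0$.

Under (H1) we have $|\partial D|=0$. Every sufficiently small ball $B$ centred at a given point of $\partial D$ has a direction $e$ such that $(\overline D\cap\overline B)+he\subset D$ for all small $h>0$. We call such a ball a \emph{boundary ball}. For a boundary ball there are kernels $\rho\to\delta_0$ with
\begin{equation}\label{eq:kernel}
(\overline D\cap\overline B)+\supp\rho\subset D .
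\end{equation}

We use two classical facts about a single autonomous flux of class $C^2$.
\begin{description}
\item[(K1)] \cite{Kr,LPT,Pe} On $\R^N$, bounded data have a unique entropy solution $u\in C([0,\infty);L^1_{\rm loc})$. If $v$ bounds the characteristic speeds, then two solutions satisfy $\int_E(u-\tilde u)^+(t)\le\int_{E+B(0,vt)}(u-\tilde u)^+(0)$ for bounded open sets $E$. The function $\one_{\xi<u}$ solves the kinetic equation with a nonnegative, locally finite measure supported in $|\xi|\le\|u\|_\infty$.
\item[(K2)] \cite{BLN,Ot,Vo} On an interval or a half-line with constant boundary data there is a unique entropy solution. It is continuous in time with values in $L^1_{\rm loc}$ and obeys the maximum principle. The solution operator $\mathsf S$ satisfies $\|(\mathsf Sv-\mathsf S\tilde v)^+\|_1\le\|(v-\tilde v)^+\|_1$.
\end{description}

\subsection{Definition of kinetic solutions}
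Let $J=(-1,T)$, and set $z_t=0$ and $g(t,\cdot)=g(0,\cdot)$ for $t<0$. Extend $g$ to a bounded, uniformly continuous function on $J\times\R^N$. Unless stated otherwise, the extension preserves the supremum norm. Put
\[
\cP=J\times\R^N\times\R,\qquad \Sigma=\{(t,x,g(t,x)):t\in J,\ x\notin D\},\qquad\cO=\cP\setminus\Sigma,
\]
and $X_t(\xi)=\sum_ka^k(\xi)z^k_t$. A function is \emph{admissible} if it has the form
\[
\varphi(t,x,\xi)=\tilde\varphi(t,x-X_t(\xi),\xi),\qquad\tilde\varphi\in C^1_c(\cP).
\]
We then set $\cT\varphi=(\partial_t\tilde\varphi)(t,x-X_t(\xi),\xi)$. Both $\cT\varphi$ and $\partial_\xi\varphi$ are continuous, and $\int\cT\varphi=0$. For a $C^1$ path, $\cT\varphi=\partial_t\varphi+\dot X_t\cdot\nabla_x\varphi$. We denote by $\cA(U)$ the set of admissible functions supported in an open set $U$.

\begin{defn}\label{def:sol}
A measurable function $f:\cP\to[0,1]$, nonincreasing in $\xi$, is a \emph{generalized solution} of \eqref{eq:main} if the following conditions hold for some $K>0$.
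\begin{enumerate}
\item We have $f=1$ for $\xi<-K$ and $f=0$ for $\xi>K$. For $t<0$ and $x\in D$ we have $f=\one_{\xi<u^0(x)}$ a.e.
\item For $x\notin D$ we have $f=\one_{\xi<g(t,x)}$ a.e.
\item There is a nonnegative Radon measure $m$ on $\cO$, vanishing for $|\xi|>K$, such that
\begin{equation}\label{eq:kin}
\int f\,\cT\varphi=\int\partial_\xi\varphi\dd m\qquad\text{for all }\varphi\in\cA(\cO).
\end{equation}
\end{enumerate}
If $f=\one_{\xi<u}$, we call $u|_{Q_T}$ a \emph{kinetic solution}.
\end{defn}

Generalized solutions play the same role here as in \cite{Pe,DV}. Given $K$, we denote by $\vartheta$ a smooth function of $\xi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le K+1$ and to $0$ for $|\xi|\ge K+2$.

We shall often use the \emph{reflection} $f\mapsto1-f(t,x,-\xi)$. It gives a generalized solution for the fluxes $-A^k(-\xi)$ and the data $-u^0,-g$, whose measure is the image of $m$ under $\xi\mapsto-\xi$.

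\begin{rem}[Classical solutions]\label{rem:classical}
Let $z$ be piecewise $C^1$. The classical entropy solution satisfies the semi-Kru\v zkov inequalities \cite{Vo,IV}. Extend it by $u^0$ for $t<0$. The inequalities imply that
\[
m^\pm:=-\partial_t\big(\one_D(u-\xi)^\pm\big)\mp\sum_k\dot z^k\Div_x\big(\one_D\one_{\pm(u-\xi)>0}(A^k(u)-A^k(\xi))\big)
\]
is a nonnegative measure on $\{x\in D\}\cup\{\pm(\xi-g)>0\}$, because their boundary term contains the factor $(g-\xi)^\pm$. The two measures agree for $x\in D$, since $u$ is a weak solution. They therefore define a measure $m$ on $\cO$. Differentiating in $\xi$ gives \eqref{eq:formal} in the sense of distributions, and a mollification gives \eqref{eq:kin}. So $u$ is a kinetic solution.
\end{rem}

\subsection{Local bounds for the kinetic measure}
Every $\phi\in C^1_c(\cP)$ can be approximated by admissible functions. For $\eta>0$, choose a $C^1$ path $w$ with $\|w-z\|_\infty\le\eta$, and set
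\begin{equation}\label{eq:eta}
\phi^\eta(t,x,\xi)=\phi(t,x+Y_t(\xi),\xi),\qquad Y_t(\xi)=\sum_ka^k(\xi)(w^k_t-z^k_t).
\end{equation}
The map $\phi\mapsto\phi^\eta$ is linear and preserves positivity, and $\phi^\eta$ is admissible. We have
\begin{equation}\label{eq:deta}
\begin{aligned}
\partial_\xi\phi^\eta&=(\partial_\xi\phi+\partial_\xi Y_t\cdot\nabla_x\phi)(t,x+Y_t,\xi),\\
\cT\phi^\eta&=\Big(\partial_t\phi+\sum_k\dot w^k_ta^k\cdot\nabla_x\phi\Big)(t,x+Y_t,\xi).
\end{aligned}
\end{equation}
As $\eta\to0$, $\partial_\xi\phi^\eta\to\partial_\xi\phi$ uniformly, and $\supp\phi^\eta$ eventually lies in any given neighbourhood of $\supp\phi$.

\begin{lem}\label{lem:cone}
Let $P_0=(t_0,x_0,\xi_0)\in\cO$. At least one of the two closed half-lines in the $\xi$-direction issuing from $P_0$ lies in $\cO$. Let $U\subset\cO$ be an open neighbourhood of such a half-line. Then there are a neighbourhood $V$ of $P_0$ and a constant $C$ such that $m(V)\le C$ whenever $0\le f\le1$ and $(f,m)$ satisfies item 3 of Definition \ref{def:sol}. Both $V$ and $C$ can be kept fixed under small uniform perturbations of $z$ and $g$. If $f$ is constant on $U$, then $m(V)=0$.
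\end{lem}

\begin{proof}
We may assume that $|\xi_0|\le K$ and, by reflection, that the half-line is $\{\xi\ge\xi_0\}$. Let
\[
\phi=\alpha(t)\,\vartheta(\xi)\,\big(\xi-\xi_0+\beta-L|x-x_0|^2\big)_+^2,
\]
where $\alpha\ge0$ is smooth and $\alpha(t_0)>0$. If $\beta$ and $\supp\alpha$ are small and $L$ is large, then $\supp\phi\subset U$. By \eqref{eq:deta}, for small $\eta$ we have $\partial_\xi\phi^\eta\ge0$ on $\{|\xi|\le K\}$ and $\partial_\xi\phi^\eta\ge c>0$ on a neighbourhood $V$ of $P_0$. Hence $c\,m(V)\le\int f\cT\phi^\eta$. The right-hand side is bounded in terms of $\phi$ and $w$, and it vanishes if $f$ is constant on $U$. The same $\phi$ and $w$ serve for all nearby $z$ and $g$.
\end{proof}

Consequently $m$ is concentrated on $\{x\in\overline D\}$, and it vanishes for $|\xi|>K$ as soon as item 1 holds with this $K$. It also follows that Definition \ref{def:sol} does not depend on the extension of $g$. Indeed, \eqref{eq:kin} is local, by a partition of unity for $\tilde\varphi$. Near a point of $\cO$ with $x\in\overline D$ the function $f$ does not depend on the extension, and near the other points the equation is trivial.

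\section{Comparison of kinetic solutions}\label{sec:comp}
\begin{thm}[Comparison]\label{thm:comp}
Let $f^1,f^2$ be generalized solutions for the same path, with data $(u^0_i,g^i)$. Assume one of the following:
\begin{enumerate}
\item[(A)] $g^1<g^2$ on $[0,T]\times\partial D$;
\item[(B)] $g^1=g^2$ is independent of $t$ and locally constant on $\partial D$.
\end{enumerate}
Then, for a.e.\ $t\in(0,T)$,
\[
\int_D\int_\R f^1(1-f^2)(t)\le\|(u^0_1-u^0_2)^+\|_{L^1(D)} .
\]
\end{thm}

In case (A) we choose extensions with $g^2-g^1\ge3\eps$ everywhere, for some $\eps>0$. In case (B) we choose equal extensions. Let $K$ be common to both solutions, and write $m^i,\Sigma^i,\cO^i$ for the objects attached to $f^i$. Put $\bar f^2=1-f^2$ and
\[
F=f^1\bar f^2,\qquad F_\rho(t,x,\xi)=f^1(t,x,\xi)\int\bar f^2(t,y,\xi)\rho(y-x)\dd y .
\]
Note that $F=0$ a.e.\ outside $\{x\in D,\ |\xi|\le K\}$. For a boundary ball $B$, let
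\[
U_B^+=\{x\in B,\ \xi>g^1(t,x)\},\qquad U_B^-=\{x\in B,\ \xi<g^2(t,x)\}.
\]
We consider two kinds of pairs $(U,E)$:
\begin{enumerate}
\item[(I)] $U=J\times D'\times\R$ and $E=\overline{D'}$, where $D'\Subset D$ is open;
\item[(II)] $U=U_B^+$ and $E=\overline D\cap\overline B$.
\end{enumerate}
In both cases $U\subset\cO^1$, and $f^1=0$ a.e.\ on $U\cap\{x\notin E\}$. There are also kernels $\rho\to\delta_0$ with $E+\supp\rho\subset D$, by \eqref{eq:kernel}. Only such kernels are used below.

\begin{lem}[Doubling of variables]\label{lem:double}
There are nonnegative Radon measures $q^1_\rho\le m^1$ and $q^2_\rho$ on $U$ such that
\begin{align}
\int F_\rho\,\cT\varphi&\ge\int\partial_\xi\varphi\dd(q^1_\rho-q^2_\rho),&&0\le\varphi\in\cA(U),\label{eq:d1}\\
\int h\dd q^2_\rho&\le\int\Big(\int_Eh(t,x,\xi)\rho(y-x)\dd x\Big)\dd m^2(t,y,\xi),&&0\le h\in C_c(U).\label{eq:d2}
\end{align}
\end{lem}

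The inner integral in \eqref{eq:d2} has compact support in $J\times D\times\R$, where $m^2$ is locally finite.

\begin{proof}
Let $\kappa_\delta$ be a standard mollifier on $\R$. Set
\[
G_\delta=\rho\big(y-X_s(\zeta)-x+X_t(\xi)\big)\,\kappa_\delta(t-s)\,\kappa_\delta(\xi-\zeta),\qquad\Phi=\varphi(t,x,\xi)\,G_\delta .
\]
For fixed $(s,y,\zeta)$ we have $\Phi\in\cA(\cO^1)$. Now let $\delta$ be small, and fix $(t,x,\xi)\in\supp\varphi$ with $x\in E$. Then $\Phi$ is admissible in $(s,y,\zeta)$, with support in a fixed compact subset of $J\times D\times\R$. The remaining values of $(t,x,\xi)$ play no role in the equation for $f^2$, because $f^1\varphi=0$ there.

Let $\cT_1,\cT_2$ denote $\cT$ acting in the two sets of variables. Then
\[
(\cT_1+\cT_2)\Phi=(\cT\varphi)G_\delta,\qquad(\partial_\xi+\partial_\zeta)\Phi=(\partial_\xi\varphi)G_\delta+R_\delta,
\]
where
\[
R_\delta=\varphi\,\big(\partial_\xi X_t(\xi)-\partial_\zeta X_s(\zeta)\big)\cdot\nabla\rho\big(y-X_s(\zeta)-x+X_t(\xi)\big)\,\kappa_\delta(t-s)\kappa_\delta(\xi-\zeta).
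\]
Test the equation for $f^1$ with $\Phi$ and integrate against $\bar f^2$. Test the equation for $\bar f^2$ with $\Phi$ and integrate against $f^1$. The sum is
\[
\iint f^1\bar f^2(\cT\varphi)G_\delta=\iint\bar f^2\,\partial_\xi\Phi\dd m^1-\iint f^1\,\partial_\zeta\Phi\dd m^2 .
\]
By monotonicity, $\int\bar f^2\partial_\zeta\Phi\dd\zeta\le0$ and $\int f^1\partial_\xi\Phi\dd\xi\ge0$. So the right-hand side is at least
\[
\iint\bar f^2\big((\partial_\xi\varphi)G_\delta+R_\delta\big)\dd m^1-\iint f^1\big((\partial_\xi\varphi)G_\delta+R_\delta\big)\dd m^2 .
\]
The terms with $R_\delta$ vanish as $\delta\to0$, since $\partial_\xi X$ is locally uniformly continuous. The other two terms are the integrals of $\partial_\xi\varphi$ against the measures
\[
\Big(\int\bar f^2G_\delta\dd s\dd y\dd\zeta\Big)m^1\qquad\text{and}\qquad f^1\Big(\int G_\delta\dd m^2\Big)\dd t\dd x\dd\xi .
\]
The first is at most $m^1$. For the second, use $f^1\le\one_E(x)$ on $U$, and note that $\int\one_Eh\,G_\delta\dd t\dd x\dd\xi$ converges uniformly to the inner integral in \eqref{eq:d2}. Thus both measures are bounded on compact subsets of $U$. We let $q^1_\rho,q^2_\rho$ be their vague limits along a subsequence. The left-hand side converges to $\int F_\rho\cT\varphi$ by continuity of translations.
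\end{proof}

\begin{lem}[Local Kato inequalities]\label{lem:kato}
Let $U$ be of type (I), or assume (A) and let $U=U_B^\pm$. There is a signed Radon measure $q$ on $U$, vanishing for $|\xi|>K$, such that
\begin{equation}\label{eq:kato}
\int F\,\cT\varphi\ge\int\partial_\xi\varphi\dd q,\qquad0\le\varphi\in\cA(U).
\end{equation}
The measures $q^\pm_B$ belonging to $U_B^\pm$ satisfy
\begin{equation}\label{eq:signs}
q_B^+\ge-\one_Dm^2\quad\text{and}\quad q_B^-\le\one_Dm^1\qquad\text{on }U_B^+\cap U_B^- .
\end{equation}
\end{lem}

\begin{proof}
The reflection, followed by an exchange of the two solutions, turns $U_B^-$ into $U_B^+$ and $F$ into $F(t,x,-\xi)$. So it suffices to treat (I) and (II).

We claim that $q^2_\rho$ is bounded near each $P_0=(t_0,x_0,\xi_0)\in U$ as $\rho\to\delta_0$. If $P_0\notin\Sigma^2$, this follows from \eqref{eq:d2}. Otherwise we are in case (II), and $\xi_0=g^2(t_0,x_0)\ge g^1(t_0,x_0)+3\eps$. Take
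\[
\phi=\alpha(t)\,\Theta\Big(\frac{\xi-\xi_0+2\eps}{\eps}\Big)\big(\xi_0+1-\xi-L|x-x_0|^2\big)_+^2 ,
\]
with $\alpha\ge0$ concentrated near $t_0$, $\alpha(t_0)>0$ and $L$ large. Then $\supp\phi\subset U$, and $\supp\phi\cap\{\xi\le\xi_0-\eps\}$ is a compact subset of $\cO^2$. Fix $\eta$ small and put $\varphi=\phi^\eta$. By \eqref{eq:deta}, $\partial_\xi\varphi\le0$ for $\xi\ge\xi_0-\eps$, and $\partial_\xi\varphi\le-c<0$ on a neighbourhood $V$ of $P_0$. Now \eqref{eq:d1} gives
\[
c\,q^2_\rho(V)\le\int|\cT\varphi|+\int|\partial_\xi\varphi|\dd m^1+\int(\partial_\xi\varphi)^+\dd q^2_\rho .
\]
The last integrand has compact support in $\cO^2$, so its integral is bounded by \eqref{eq:d2}. This proves the claim.

Let $q$ be a vague limit of $q^1_\rho-q^2_\rho$. Since $F_\rho\to F$ in $L^1_{\rm loc}$, we obtain \eqref{eq:kato}. Finally, let $0\le h\in C_c(U_B^+\cap U_B^-)$. Its support lies in $\cO^2$. The inner integral in \eqref{eq:d2} vanishes for $y\notin D$, and its upper limit is at most $h$. Fatou's lemma gives \eqref{eq:signs}.
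\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $H(t)=\iint F(t)\dd x\dd\xi$. For $t<0$ it equals $\|(u^0_1-u^0_2)^+\|_1$. It is therefore enough to prove that $\int\alpha'H\ge0$ for all $0\le\alpha\in C_c^\infty(J)$.

Cover $\partial D$ by finitely many boundary balls $B_j$, $j\ge1$. Choose $0\le\sigma_j\in C_c^\infty(B_j)$ with $\sum_j\sigma_j=1$ near $\partial D$. Let $d=\dist(\cdot,\partial D)$. For small $r$, choose $\chi_r\in C_c^\infty(\{d<r\})$ with values in $[0,1]$ and equal to $1$ near $\partial D$. Put
\[
\phi_0=\alpha\vartheta\,(1-\chi_r)\one_D,\qquad\phi_j=\alpha\vartheta\,\chi_r\sigma_j\quad(j\ge1).
\]
The sum of these functions is $\alpha\vartheta$ for $x$ near $\overline D$. The same holds for the $\phi_j^\eta$ when $\eta$ is small. Hence
\[
\int\alpha'H=\sum_{j\ge0}\int F\,\cT\phi_j^\eta .
\]
We have $\partial_\xi\phi_j=0$ for $|\xi|\le K$. So Lemma \ref{lem:kato} in case (I) gives $\liminf_{\eta\to0}\int F\cT\phi_0^\eta\ge0$. It remains to show that
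\begin{equation}\label{eq:goal}
\liminf_{r\to0}\,\liminf_{\eta\to0}\int F\,\cT\phi_j^\eta\ge0,\qquad j\ge1 .
\end{equation}

\medskip\noindent\textbf{Case (A).}
Choose a smooth function $\theta(t,x,\xi)$, nondecreasing in $\xi$, equal to $0$ for $\xi\le g^1+\eps/2$ and to $1$ for $\xi\ge g^2-\eps/2$. Apply \eqref{eq:kato} to $(\phi_j\theta)^\eta$ on $U_{B_j}^+$ and to $(\phi_j(1-\theta))^\eta$ on $U_{B_j}^-$. By \eqref{eq:signs},
\[
\liminf_{\eta\to0}\int F\,\cT\phi_j^\eta\ge\int\phi_j\,\partial_\xi\theta\dd(q^+_{B_j}-q^-_{B_j})\ge-\int\phi_j\,\partial_\xi\theta\,\one_D\dd(m^1+m^2).
\]
The function $\alpha\vartheta\sigma_j\partial_\xi\theta$ has compact support in $\cO^1\cap\cO^2$. Since $\chi_r\one_D\to0$ pointwise, dominated convergence gives \eqref{eq:goal}.

\medskip\noindent\textbf{Case (B).}
The datum takes finitely many values $c$, on disjoint compact sets $\Gamma_c\subset\partial D$. Choose $r_0$ so that the closed $4r_0$-neighbourhoods of these sets are disjoint, and choose the extension equal to $c$ on the neighbourhood of $\Gamma_c$. We take the radii of the $B_j$, and $r$, smaller than $r_0$. Fix $j$, and let $B_j$ be centred on $\Gamma_c$. Let $I\Subset J$ be an open interval containing $\supp\alpha$, and set $V=\{t\in I,\ \dist(x,\Gamma_c)<2r_0\}$.

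Let $\omega(t,x)\ge0$ be the product of a cut-off in time equal to $1$ on $I$ and a cut-off in space equal to $1$ on the $3r_0$-neighbourhood of $\Gamma_c$, supported in its $4r_0$-neighbourhood. Fix $\eta_0$ small. On $\{x\in\overline D,\ |\xi|\le K\}$, the function $\partial_\xi(\omega\vartheta)^{\eta_0}$ is supported in a compact subset of $J\times D\times\R$. Test \eqref{eq:kin} with $(\omega\vartheta)^{\eta_0}\theta(\xi)$, where $\theta\in C^1(\R;[0,1])$ is nondecreasing and supported in $(c,\infty)$. We obtain
\begin{equation}\label{eq:level}
\int_V\theta'(\xi)\dd m^i\le C,\qquad i=1,2,
\end{equation}
with $C$ independent of $\theta$. Taking $\theta$ almost linear shows that $m^i(V\cap\{\xi>c\})<\infty$. Next take $\theta_\beta=\Theta((\xi-c)/\beta)$. By \eqref{eq:level}, the $(t,x)$-marginals of $\one_V\theta_\beta'\,m^2$ converge weakly, along a sequence $\beta\to0$, to a finite measure $\mu$ on $\overline I\times\overline D$.

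Apply \eqref{eq:d1} on $U_{B_j}^+$ to $\varphi=\phi_j^\eta\theta_\beta$, with $\supp\rho\subset B(0,r)$. We have $|\partial_\xi\phi_j^\eta|\le C_r\eta$ for $|\xi|\le K$, and $\theta_\beta'\ge0$. Using also \eqref{eq:d2}, we get
\[
\int F_\rho\,\theta_\beta\,\cT\phi_j^\eta\ge-C_r\eta\,(m^1+m^2)(V\cap\{\xi>c\})-\int_V\Psi\,\theta_\beta'\dd m^2,
\]
where $\Psi(t,y)=\alpha(t)\int_{E\cap\{d<r\}}\rho(y-x)\dd x$. The function $\Psi$ is continuous and bounded by $\|\alpha\|_\infty$. It vanishes unless $y\in D$ and $d(y)<2r$. Let $\beta\to0$, then $\rho\to\delta_0$, then $\eta\to0$. This gives
\[
\liminf_{\eta\to0}\int_{\{\xi>c\}}F\,\cT\phi_j^\eta\ge-\|\alpha\|_\infty\,\mu\big(\overline I\times\{y\in D:d(y)<2r\}\big).
\]
The sets on the right decrease to the empty set as $r\to0$. By reflection the same argument applies to $\{\xi<c\}$, and \eqref{eq:goal} follows.
\end{proof}

\section{Existence and stability of kinetic solutions}\label{sec:ex}
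\subsection{Compactness and the splitting scheme}
\begin{lem}[Compactness]\label{lem:compact}
Let $z^n\to z$ and $g^n\to g$ uniformly, and let $u_n^0\to u^0$ in $L^1(D)$. Let $f^n:\cP\to[0,1]$ be nonincreasing in $\xi$ and satisfy items 1 and 3 of Definition \ref{def:sol} for these data, with a common $K$. Suppose that $f^n\to\one_{\xi<g}$ in $L^1_{\rm loc}(\{x\notin\overline D\})$. Then a subsequence of $f^n$ converges weakly-$*$ to a generalized solution for $(z,u^0,g)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cone}, the measures $m^n$ are eventually bounded on each compact subset of $\cO$. Along a subsequence, $f^n\to f$ weakly-$*$ and $m^n\to m$ vaguely in $\cO$. Items 1 and 2 and monotonicity pass to the limit. Given $\varphi\in\cA(\cO)$, test the $n$-th equation with $\varphi^n=\tilde\varphi(t,x-X^n_t(\xi),\xi)$. For large $n$ these functions are supported in a fixed compact subset of $\cO$. Moreover $\cT^n\varphi^n\to\cT\varphi$ and $\partial_\xi\varphi^n\to\partial_\xi\varphi$ uniformly. This gives \eqref{eq:kin}.
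\end{proof}

\begin{prop}\label{prop:exist}
Under (H1) there is a generalized solution with $K=\|u^0\|_\infty\vee\|g\|_\infty$.
\end{prop}

\begin{proof}
Let $t_i=iT/n$, and let $z^n$ be the piecewise linear interpolation of $z$ at these times. For $t\le0$, let $u_n=u^0$ in $D$ and $u_n=g$ outside $D$. On $(t_i,t_{i+1})$, let $u_n$ be the entropy solution on all of $\R^N$ for the flux $\sum_k\dot z^{n,k}A^k$, starting from $u_n(t_i+)$. At each $t_i$ reset the exterior values:
\begin{equation}\label{eq:scheme}
u_n(t_i+)=\one_D\,u_n(t_i-)+\one_{D^c}\,g(t_i).
\end{equation}
Then $|u_n|\le K$. By (K1), $f^n=\one_{\xi<u_n}$ solves the kinetic equation between resets. By \eqref{eq:bs}, its jump at $t_i$ is the sum of a measure carried by $\Sigma$ and a term $\partial_\xi\lambda_i$, where $\lambda_i\ge0$ is supported in $|\xi|\le K$. Functions in $\cA(\cO)$ vanish on $\Sigma$. So item 3 holds, with $m^n$ equal to the entropy measure plus $\sum_i\delta_{t_i}\otimes\lambda_i$.

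During the $i$-th step, information travels a distance at most $\ell_i=C|z_{t_{i+1}}-z_{t_i}|$. Hence $u_n\to g$ locally uniformly outside $\overline D$, and Lemma \ref{lem:compact} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\noindent\textbf{Step 1: extremal solutions.}
For $c\in\R$, let $f^c$ be the solution given by Proposition \ref{prop:exist} for the data $(u^0,g+c)$. On $J\times D$ define
\[
\underline u^c=\sup\{\xi:f^c=1\}\le\overline u^c=\inf\{\xi:f^c=0\}.
\]
For $c<c'$, Theorem \ref{thm:comp} gives $f^c(1-f^{c'})=0$ a.e., that is, $\overline u^c\le\underline u^{c'}$. Along a sequence $c\downarrow0$, the functions $\underline u^c$ and $\overline u^c$ therefore decrease to a common limit $u^+$. Thus $f^c\to\one_{\xi<u^+}$ a.e., and $u^+$ is a kinetic solution by Lemma \ref{lem:compact}. Define $u^-$ in the same way with $c\uparrow0$.

By Theorem \ref{thm:comp}, every generalized solution $f$ with data $(u^0,g)$ satisfies $f^{-c}\le f\le f^c$ for $c>0$. Hence
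\begin{equation}\label{eq:sandwich}
\one_{\xi<u^-}\le f\le\one_{\xi<u^+},\qquad|u^\pm|\le\|u^0\|_\infty\vee\|g\|_\infty .
\end{equation}
Now let $u^0_1,u^0_2$ be two initial data. Compare solutions with data $(u_1^0,g+c)$ and $(u^0_2,g+2c)$, and let $c\downarrow0$. This gives
\[
\|(u_1^+-u_2^+)^+(t)\|_1\le\|(u^0_1-u^0_2)^+\|_1\qquad\text{for a.e. }t.
\]
The proof for $u^-$ is the same.

\medskip\noindent\textbf{Step 2: stability.}
Let the data converge as in the theorem. By \eqref{eq:sandwich} and Lemma \ref{lem:cone}, the solutions $u_n$ admit a common $K$. By Lemma \ref{lem:compact}, every weak-$*$ limit point of $f^n=\one_{\xi<u_n}$ satisfies \eqref{eq:sandwich}. If $u^-=u^+=u$, it follows that $f^n\to f=\one_{\xi<u}$ weakly-$*$. Therefore
\[
\|u_n-u\|_{L^1(Q_T)}=\int_{Q_T\times\R}\big(f^n(1-f)+(1-f^n)f\big)\longrightarrow0 .
\]
The same argument shows the following, without assuming uniqueness:
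\begin{equation}\label{eq:usc}
z\mapsto\pm\int_{Q_T}u^\pm h\quad\text{is upper semicontinuous for every }0\le h\in L^\infty(Q_T).
\end{equation}

\medskip\noindent\textbf{Step 3: uniqueness.}
In case (a), Theorem \ref{thm:comp}(B) gives $u^+\le u^-$.

For (b), write $u^\pm_c$ for the extremal solutions with datum $g_0+c$. Theorem \ref{thm:comp}(A) gives $u^+_c\le u^-_{c'}$ for $c<c'$. So the open intervals $(\int u_c^-,\int u_c^+)$ are pairwise disjoint, and only countably many of them are nonempty. This is the argument used to show that almost all level sets do not fatten in mean curvature flow \cite{ES}.

For (c), first let $z$ have bounded variation. Run the scheme \eqref{eq:scheme} with the data $g+c$ and $g-c$, where $0<c\le1$. The two approximate solutions are ordered. By (K1), during the $i$-th step the integral of their difference over $D$ increases by at most
\[
2c\,\big|\{x\notin D:\dist(x,D)\le\ell_i\}\big|\le Cc\,\ell_i .
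\]
Here we used that $D$ is Lipschitz. Summing and passing to the limit, we get $\int_{Q_T}(u^+-u^-)\le Cc\operatorname{Var}(z)$. Hence $u^+=u^-$.

Finally, $z\mapsto\int_{Q_T}(u^+-u^-)$ is nonnegative and upper semicontinuous by \eqref{eq:usc}. Its zero set is therefore a $G_\delta$, and we have just shown that this set is dense. \qed

\section{The Dirichlet problem with Brownian fluxes}\label{sec:bm}
Assume (H1) and (H2), and let $K=\|u^0\|_\infty\vee\|g\|_\infty$. Let $(\mathcal F_t)$ be the filtration of $W$, taken to be trivial for $t<0$. In this section $d$ is the signed distance to $\partial D$, positive in $D$. It is of class $C^2$ near $\partial D$. Set
\[
\cL=a^0(\xi)\cdot\nabla_x+\frac12\sum_{k\ge1}\big(a^k(\xi)\cdot\nabla_x\big)^2,\qquad S(x,\xi)=\sum_{k\ge1}|a^k(\xi)\cdot\nabla d(x)|^2 .
\]

By their construction, the restrictions of $u^\pm$ to $(0,t)$ are the extremal solutions on that time interval. So they depend only on $z|_{[0,t]}$. By \eqref{eq:usc} they are weakly, hence strongly, measurable as functions of the path with values in $L^2$. Taking limits of the averages over $(t-h,t)$, we obtain progressively measurable versions of $u^\pm$. Below, $f$ denotes either of the functions $f^\pm=\one_{\xi<u^\pm}$.

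\subsection{The averaged kinetic inequality}
We regularize the path forward in time, as in the forward integral of Russo and Vallois \cite{RV}. This avoids any use of moments of the kinetic measure.

\begin{lem}\label{lem:avg}
Let $\phi\in C_c^2(\cO)$ be deterministic, with $\partial_\xi\phi\ge0$ for $|\xi|\le K$. Then
\[
\E\int f\,(\partial_t\phi+\one_{t>0}\cL\phi)\ge0 .
\]
Equality holds if $\partial_\xi\phi=0$ for $|\xi|\le K$.
\end{lem}

\begin{proof}
Define $\phi^\eta$ by \eqref{eq:eta}, now with $w_t=\eta^{-1}\int_t^{t+\eta}z_s\dd s$. Put
\[
h_\eta(t)=\iint f\,\cT\phi^\eta\dd x\dd\xi,\qquad Z_\eta=\int_Jh_\eta(t)\dd t .
\]
Almost surely $w\to z$ uniformly. Hence $\phi^\eta\in\cA(\cO)$ for small $\eta$, and $Z_\eta\to\int\partial_\xi\phi\dd m\ge0$.

The variables $\dot w_t=(z_{t+\eta}-z_t)/\eta$ and $Y_t$ are $\mathcal F_{t+\eta}$-measurable and independent of $\mathcal F_t$. For $t\ge0$ we have $\dot w^0_t=1$, and for $k\ge1$,
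\[
\E\dot w_t^k=0,\qquad\E[\dot w^k_tY_t(\xi)]=\frac{a^k(\xi)}{\eta^2}\int_0^\eta s\dd s=\frac12a^k(\xi).
\]
For $\xi$ in a compact set, the $L^p$ norms of $\dot w_t$ and $Y_t$ are $O(\eta^{-1/2})$ and $O(\eta^{1/2})$, respectively. Expand $\nabla_x\phi(t,x+Y_t,\xi)$ to first order in \eqref{eq:deta}. It follows that $\E[h_\eta(t)\,|\,\mathcal F_t]$ is uniformly bounded, and that for $t\neq0$ it converges to $\iint f(\partial_t\phi+\one_{t>0}\cL\phi)\dd x\dd\xi$.

The remainder $\tilde h_\eta(t)=h_\eta(t)-\E[h_\eta(t)\,|\,\mathcal F_t]$ satisfies $\E\tilde h_\eta(t)^2\le C/\eta$. Also $\E[\tilde h_\eta(t)\tilde h_\eta(s)]=0$ for $|t-s|>\eta$. So $Z_\eta$ is bounded in $L^2$, and $\E Z_\eta$ converges to the expectation of the almost sure limit. This proves the inequality. For the equality, apply it to $\pm\phi$.
\end{proof}

\begin{lem}[Strong boundary values]\label{lem:trace}
We have
\[
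\lim_{r\to0}\frac1r\,\E\int_{\{t>0,\ 0<d<r\}}S\,|f-\one_{\xi<g}|=0 .
\]
\end{lem}

\begin{proof}
Let $P_0=(t_0,x_0,\xi_0)$ with $0<t_0<T$, $x_0\in\partial D$ and $g(t_0,x_0)<\xi_0\le K$. Choose a smooth $\omega(t,x)\ge0$ supported near $(t_0,x_0)$, and a smooth nondecreasing $\theta(\xi)\ge0$. We require that $\xi>g$ on $\supp(\omega\theta)$ and that $\omega\theta\ge1$ on a neighbourhood $V$ of $P_0$. Let $b\in C^2(\R)$ be bounded and nonnegative, concave on $[0,\infty)$ and constant on $[2,\infty)$, with $b''\le-1$ on $[0,1]$.

Apply Lemma \ref{lem:avg} to $\phi=\omega\theta\vartheta\,b(d/r)$. On its support, $f=0$ where $d<0$. Where $d>0$,
\[
(\partial_t+\cL)\phi=\frac1{2r^2}\,\omega\theta\vartheta\,b''(d/r)\,S+O(1)+O(r^{-1})\one_{d<2r}.
\]
The integrals of the last two terms are bounded as $r\to0$. Hence
\[
\E\int_{V\cap\{0<d<r\}}Sf\le Cr^2 .
\]
If $-K\le\xi_0<g(t_0,x_0)$, the reflection gives the same bound for $1-f$.

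For $\eps>0$, finitely many such neighbourhoods cover the compact set
\[
\{\eps\le t\le T-\eps,\ x\in\partial D,\ |\xi|\le K,\ |\xi-g|\ge\eps\}.
\]
For small $r$, the part of $\{t>0,\ 0<d<r,\ |\xi|\le K\}$ that they do not cover has measure at most $C\eps r$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $F=f^+-f^-$. It takes values in $[0,1]$ and vanishes for $t<0$, for $x\notin D$ and for $|\xi|>K$. By Lemma \ref{lem:trace},
\begin{equation}\label{eq:SF}
\frac1r\,\E\int_{\{0<d<r\}}SF\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}

We claim that $\cL d=0$ a.e.\ on the set $\{S=0\}\subset\partial D\times\R$. For the drift term this is part of (H2). Fix $\xi$ and $k\ge1$. The function $a^k\cdot\nabla d$ is $C^1$, so its tangential gradient vanishes a.e.\ on its zero set in $\partial D$. On that set $a^k$ is tangent to $\partial D$. Hence $(a^k\cdot\nabla)^2d=0$ a.e.\ there, which proves the claim.

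For $\lambda>0$ we have $|\cL d|F\le C\lambda^{-1}SF+|\cL d|\one_{S\le\lambda}$. The last function is upper semicontinuous. Therefore \eqref{eq:SF} gives
\[
\limsup_{r\to0}\frac1r\,\E\int_{\{0<d<r\}}|\cL d|\,F\le T\int_{\partial D\times[-K,K]}|\cL d|\,\one_{S\le\lambda}.
\]
By the claim, the right-hand side tends to zero with $\lambda$. So the left-hand side is zero.

For $0<r'<r/2$, define $b$ by $b(0)=0$ and $b'(s)=r^{-1}\Theta(s/r')(1-\Theta(s/r))$. Then
\[
0\le b'\le r^{-1}\one_{s<r},\qquad b''\le\frac{C}{rr'}\one_{s<r'},\qquad\cL[b(d)]=b'(d)\,\cL d+\tfrac12b''(d)\,S .
\]
Let $0\le\alpha\in C_c^\infty(J)$ be nonincreasing on $[0,T)$. Apply the equality in Lemma \ref{lem:avg} to $\phi=\alpha\vartheta\,b(d)$, for $f^+$ and for $f^-$, and subtract. We find
\[
\E\int|\alpha'|\,b(d)\,F\le\frac Cr\,\E\int_{\{0<d<r\}}|\cL d|\,F+\frac C{rr'}\,\E\int_{\{0<d<r'\}}SF .
\]
Let $r'\to0$ and then $r\to0$. The right-hand side tends to zero, while $b(d)$ converges boundedly on $D$ to the constant $\int_0^1(1-\Theta)>0$. Since $\alpha$ is arbitrary, $F=0$ almost surely. \qed

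\section{Non-uniqueness for a continuous path}\label{sec:cex}
Let $D=(0,2)$, $u^0=0$ and $g(t,2)=0$. From now on, ``datum'' means the value $g(t,0)$. Put $b_k=1-2^{-k}$ for $k\ge0$, and let $A^1(u)=u$. Let $A^2$ and $A^3$ be smooth and nondecreasing, with the following property. On $[b_{k-1},b_k]$, if $k$ is odd, then $A^2$ is constant and $A^3$ is strictly increasing; if $k$ is even, the roles are exchanged. Their derivatives can be taken to be sums of bump functions of rapidly decreasing heights.

A \emph{move} is a time interval on which the datum is constant and exactly one component of the path varies, linearly. A \emph{pause} is an interval on which the path is constant. During a pause the datum may vary, and the solution does not change. By (K2), each move acts on the \emph{states} $v\in L^\infty(D;[0,1])$ as an order-preserving $L^1$-contraction. A finite succession of moves and pauses with a continuous datum defines a classical solution, and hence a kinetic solution.

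The \emph{push} $\mathsf P(\gamma,\ell)$ increases $z^1$ by $\ell$, with datum $\gamma$. Thus $\mathsf P(\gamma,\ell)v$ equals $\gamma$ on $(0,\ell)$ and $v(\cdot-\ell)$ on $(\ell,2)$.

\subsection{An amplifier at the boundary}
Fix $k\ge1$ and write $a=b_{k-1}$, $b=b_k$, $c=b_{k+1}$, so that $b-a=2(c-b)$. Let $\mathsf A\in\{A^2,A^3\}$ be the flux that is constant on $[a,b]$. Subtracting a constant, we may assume that it vanishes there. For $\gamma\in\{b,c\}$ and $\eps,\tau>0$, a \emph{cycle} consists of five moves:
\begin{enumerate}
\item[(1)] the push $\mathsf P(a,\eps)$;
\item[(2)] the push $\mathsf P(\gamma,3\eps)$, which we call \emph{marked};
\item[(3)] an increase by $\tau\eps$ of the signal that drives $\mathsf A$;
\item[(4)] a decrease of that signal by $\tau\eps$;
\item[(5)] a decrease of $z^1$ by $3\eps$.
\end{enumerate}
In moves (3)--(5) the datum is $a$. The net effect on the path is to increase $z^1$ by $\eps$.

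\begin{lem}\label{lem:ratchet}
There is $\tau>0$, independent of $\eps$, with the following property on the half-line $(0,\infty)$. Starting from the constant state $a$, $n$ cycles produce the state $a$ if $\gamma=b$. If $\gamma=c$, they produce a state that is at least $b$ on $(0,n\eps)$.
\end{lem}

\begin{proof}
Any state with values in $[a,b]$ is stationary under moves (3) and (4). This proves the assertion for $\gamma=b$. By comparison, it also shows that a solution $w\ge a$ satisfies
\begin{equation}\label{eq:frozen}
w(t)\ge w(s)\wedge b\qquad\text{for }s\le t\text{ during moves (3) and (4)}.
\end{equation}

By scaling, take $\eps=1$. Let $w$ solve $\partial_tw+\partial_x\mathsf A(w)=0$ with datum $a$ and initial state $w_0=c\one_{(0,3)}+a\one_{(3,\infty)}$. Then $a\le w\le c$. Since $\mathsf A$ is nondecreasing, the flux through $x=0$ is $\mathsf A(a)=0$. Hence, for a.e.\ $x$,
\begin{equation}\label{eq:flux}
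\int_0^t\mathsf A(w(s,x))\dd s=\int_0^x(w_0-w(t))\le3(c-a).
\end{equation}
So $\mathsf A(w)$ is integrable on $(0,\infty)\times(0,4)$. As $\mathsf A$ is strictly increasing on $[b,c]$, we can choose $\tau$ with $\int_0^4(w(\tau)-b)^+<c-b$. For $3<x<4$ we then have
\[
\int_0^x(w_0-w(\tau))>3(c-b)-(b-a)-(c-b)=0 .
\]
By \eqref{eq:flux}, for a.e.\ such $x$ we have $w(s,x)>b$ on a set of times $s<\tau$ of positive measure. Thus \eqref{eq:frozen} gives $w(\tau)\ge b$ on $(3,4)$. It gives the same bound directly on $(0,3)$.

Now let $\gamma=c$. Suppose that before a cycle the state is at least $a$ everywhere and at least $b$ on $(0,j)$. After moves (1) and (2) it is at least $w_0$, and at least $b$ on $(4,j+4)$. By comparison with $w$ and by \eqref{eq:frozen}, it is at least $b$ on $(0,j+4)$ after moves (3) and (4). After move (5) it is at least $b$ on $(0,j+1)$. The lemma follows by induction.
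\end{proof}

Fix this $\tau$, and put $C_1=1+\tau\max_{[-1,2]}(|\mathsf A'|+|\mathsf A''|)$ and $\Lambda=14C_1$. Given $0<\ell\le1$ and $n\in\mathbb N$, let $\eps=\ell/(\Lambda+n)$. Let $\mathsf R_n(\gamma,\ell)$ be the \emph{initial push} $\mathsf P(a,\Lambda\eps)$ followed by $n$ cycles. Its net effect on the path is that of a push of length $\ell$.

\begin{lem}[Amplification]\label{lem:amp}
For every state $v$ on $D$, as $n\to\infty$,
\[
\|\mathsf R_n(b,\ell)v-\mathsf P(a,\ell)v\|_1\to0,\qquad\|(\mathsf P(b,\ell)v-\mathsf R_n(c,\ell)v)^+\|_1\to0 .
\]
\end{lem}

\begin{proof}
Let $u$ be the solution generated by $\mathsf R_n$. Let $s$ be the beginning or the end of the initial push. For $t\ge s$,
\[
X_t(\xi)-X_s(\xi)=y(t)+\mathsf A'(\xi)\zeta(t),\qquad y\ge0,\quad0\le\zeta\le\tau\eps,
\]
where $y(t)=z^1_t-z^1_s$.

We first show that constants persist. Let $I=(x_0-7C_1\eps,x_0+7C_1\eps)$. Suppose that $u(s)$ equals a constant $\kappa$ on $I$, and that $I+y(t)\subset D$ for all $t\ge s$. We claim that
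\begin{equation}\label{eq:persist}
u(t,x)=\kappa\qquad\text{for }|x-x_0-y(t)|<\eps,\quad t\ge s .
\end{equation}
Choose $0\le h\in C^1(\R)$ with $|h'|\le1/(C_1\eps)$, such that $h(p)=0$ for $|p-x_0|\le2C_1\eps$ and $h(p)>2$ for $|p-x_0|\ge5C_1\eps$. Let
\[
\varphi=\Theta(4-2\xi)\,\big(\xi-\kappa-h(x-X_t(\xi)+X_s(\xi))\big)_+^2 .
\]
For $t\ge s$ this function is supported in $\{x\in I+y(t)\}$. It is constant along characteristics, and $\partial_\xi\varphi\ge0$ for $\xi\le1$. By \eqref{eq:kin}, the continuous function $t\mapsto\iint\one_{\xi<u(t)}\varphi$ is nonincreasing. It vanishes at $t=s$, and hence for all $t\ge s$. This gives $u\le\kappa$ in \eqref{eq:persist}. The reflection gives $u\ge\kappa$.

By contraction, we may assume that $v$ is a step function. Let $x\in(\ell,2)$ be such that $x-\ell$ is not a jump point of $v$. Apply \eqref{eq:persist} from the beginning, with $x_0=x-\ell$, and note that $y\le\ell+3\eps$. For large $n$, the final state equals $v(x-\ell)$ on $(x-\eps,x+\eps)$. This holds uniformly for $x$ in compact sets of such points. So both final states converge to $v(\cdot-\ell)$ in $L^1(\ell,2)$.

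After the initial push, $u=a$ on $(0,\Lambda\eps)$. Apply \eqref{eq:persist} from that time, with $x_0=7C_1\eps$. Then $u=a$ near the curve $x=x_0+y(t)$ throughout the cycles. Replace $u$ by $a$ to the right of this curve. The entropy conditions are local, so we obtain an entropy solution on the half-line starting from the constant $a$. By uniqueness and Lemma \ref{lem:ratchet}, the final state on $(0,n\eps)$ equals $a$ if $\gamma=b$, and is at least $b$ if $\gamma=c$. Since $n\eps\to\ell$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
\noindent\textbf{Step 1: the cascade.}
We construct finite sequences $\Pi_k$ of moves and pauses, in which some pushes are marked. In the \emph{low} version of $\Pi_k$ the marked pushes have datum $b_{k-1}$. In the \emph{high} version they have datum $b_k$. All other moves are the same in the two versions. Let $v_k^{\rm lo}$ and $v_k^{\rm hi}$ be the final states, starting from $u^0=0$.

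Let $\Pi_1$ consist of one marked push of length $1$ on the time interval $[0,1]$, followed by a pause on $[1,2]$. Then $v_1^{\rm lo}=0$ and $v_1^{\rm hi}=\frac12\one_{(0,1)}$.

To obtain $\Pi_{k+1}$, replace each marked push of $\Pi_k$, of length $\ell$, by $\mathsf R_n(\gamma,\ell)$ at level $k$. The new marked pushes are the moves (2). They have $\gamma=b_k$ in the low version and $\gamma=b_{k+1}$ in the high version, as required. There are finitely many moves, and each satisfies the inequality in (K2). We may therefore make the replacements one at a time and use Lemma \ref{lem:amp}. For $n$ large we get
\[
\|v^{\rm lo}_{k+1}-v^{\rm lo}_k\|_1\le2^{-k-3},\qquad\|(v^{\rm hi}_k-v^{\rm hi}_{k+1})^+\|_1\le2^{-k-3}.
\]
Consequently, for all $k$,
\begin{equation}\label{eq:gap}
\int_Dv_k^{\rm lo}\le\tfrac18,\qquad\int_Dv_k^{\rm hi}\ge\tfrac38 .
\end{equation}

\medskip\noindent\textbf{Step 2: the limiting path and datum.}
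Each copy of $\mathsf R_n$ is run in the time interval of the push that it replaces. We give the fraction $\Lambda/(\Lambda+n)$ of this interval to the initial push, and the fraction $1/(\Lambda+n)$ to each cycle. We put a pause before and after each new marked push.

Let $z^{(k)}$ and $g^{(k)}$ be the path and the datum of the low version of $\Pi_k$, with $g^{(1)}=0$. In the new pauses we let $g^{(k+1)}$ pass linearly between $b_{k-1}$ and $b_k$. Then $g^{(k+1)}$ is continuous, it agrees with $g^{(k)}$ outside the marked intervals of $\Pi_k$, and $\|g^{(k+1)}-g^{(k)}\|_\infty\le2^{-k}$. Also $\|z^{(k+1)}-z^{(k)}\|_\infty\le C_k\eps$. We take $n$ so large that $C_k\eps\le2^{-k}$ and $3\eps\le2^{-k}$. Thus $z^{(k)}$ and $g^{(k)}$ converge uniformly to continuous functions $z$ and $g$.

\medskip\noindent\textbf{Step 3: two approximations with the same datum.}
On the unmarked moves of $\Pi_k$ we have $g=g^{(k)}$. Each marked interval of $\Pi_k$ contains a subinterval on which $g=b_{k-1}$, namely an initial push introduced in $\Pi_{k+1}$. It also contains a subinterval on which $g=b_k$, namely an initial push introduced in $\Pi_{k+2}$.

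Modify $z^{(k)}$ by performing each marked push within a subinterval of the first kind, and pausing during the rest of the marked interval. Call the resulting path $z^{k,\rm lo}$. Define $z^{k,\rm hi}$ in the same way, with subintervals of the second kind. Both paths are piecewise linear and lie within $2^{-k+1}$ of $z^{(k)}$. So both sequences converge uniformly to $z$.

With the fixed datum $g$, the classical solutions for these paths equal $v_k^{\rm lo}$ and $v_k^{\rm hi}$, respectively, for $1\le t\le2$. By \eqref{eq:gap}, this proves the second assertion of the theorem. If $u^-=u^+$ held for $(z,0,g)$, then Theorem \ref{thm:A} would force the two sequences to have the same limit in $L^1(Q_T)$. Hence $u^-\ne u^+$. \qed

\end{document}
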